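# Testable Learning from Identity Testing by Swapping Samples

Claude

*Autonomous unpublished manuscript*

## Abstract

Bun, Desai, and Ferreira Pinto Jr. [BDF26] proved that an identity tester against a class $\mathcal F$ turns any distribution-specific agnostic query learner for $\mathcal F$ into a testable one, preserving efficiency and properness. We give a short proof of this theorem at full strength, with better constants. We pair each input example with a reference example and choose between the two points according to their labels. A one-line identity then replaces the conditional sampling and the case analysis of the original proof.

The same identity gives their reduction from PAC verification to identity testing. We also include brief proofs of their Rademacher bounds and converse reductions.

## 1 Introduction

An identity tester uses samples to decide whether an unknown distribution $P$ over $\mathcal X$ equals a reference distribution $Q$. On large domains, detecting every deviation in total variation distance is too expensive. In the model of [BDF26], the tester only needs to detect deviations that are visible to a class $\mathcal F\subseteq\{\pm1\}^{\mathcal X}$. These are measured by the *fooling distance*

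$$\operatorname{dist}_{\mathcal F}(P,Q):=\tfrac12\sup_{g\in\mathcal F}\big|\mathbf E_P[g]-\mathbf E_Q[g]\big|.$$

The factor $\frac12$ makes this agree with their definition for $\{0,1\}$-valued functions.

**Definition 1.1 (Identity testing).** An *$(\varepsilon,\delta)$-identity tester to $Q$ against $\mathcal F$* draws samples from $P$ and satisfies the following with probability at least $1-\delta$:

- **(Completeness)** It accepts when $P=Q$.
- **(Soundness)** It rejects when $\operatorname{dist}_{\mathcal F}(P,Q)>\varepsilon$.

The paper [BDF26] proves several theorems about this model. We take its main theorem to be the construction of testable learners from identity testers, which has the longest proof and yields the first application in its abstract. We also treat its other general theorems on learning, sample complexity, and verification:

1. **Testable learning** (Section 3). We prove the main theorem from one identity and Hoeffding's inequality.
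2. **Sample complexity** (Section 4). We derive both Rademacher bounds from the expected distance between $Q$ and its own empirical distribution.
3. **PAC verification** (Section 5). The procedure from Section 3 also serves as a verifier, so no separate lifting theorem is needed.

### 1.1 Testable learning

For a distribution $\mathcal D$ over $\mathcal X\times\{\pm1\}$, let

$$\operatorname{err}(h,\mathcal D):=\Pr_{(x,y)\sim\mathcal D}[h(x)\ne y],\qquad \operatorname{opt}(\mathcal F,\mathcal D):=\inf_{g\in\mathcal F}\operatorname{err}(g,\mathcal D).$$

Call $h$ *$\varepsilon$-optimal for $\mathcal D$* if $\operatorname{err}(h,\mathcal D)\le\operatorname{opt}(\mathcal F,\mathcal D)+\varepsilon$. Write $P_f$ for the law of $(x,f(x))$ with $x\sim P$.

**Definition 1.2 (Learning models [RV23, BDF26]).** An *$(\varepsilon,\delta)$-agnostic query learner under $Q$* queries an arbitrary $f:\mathcal X\to\{\pm1\}$ and, with probability at least $1-\delta$, returns a hypothesis that is $\varepsilon$-optimal for $Q_f$.

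An *$(\varepsilon,\delta)$-testable learner with respect to $Q$* samples from an arbitrary $\mathcal D$ and either rejects or returns a hypothesis. With probability at least $1-\delta$:

- **(Completeness)** It does not reject when the marginal of $\mathcal D$ on $\mathcal X$ is $Q$.
- **(Soundness)** Any hypothesis it returns is $\varepsilon$-optimal for $\mathcal D$.

For a testable *query* learner, the input is $\mathcal D=P_f$ for arbitrary $P$ and $f$, and the learner may also query $f$. A learner is *proper* if its hypotheses lie in $\mathcal F$.

**Theorem 1.3 (Main theorem; [BDF26, Theorems 1.7 and 4.8]).** *Assume that:*

- *$\mathcal T$ is an $(\varepsilon,\delta)$-identity tester to $Q$ against $\mathcal F$ with $s_{\mathcal T}$ samples and time $t_{\mathcal T}$;*
- *$\mathcal L$ is an $(\varepsilon,\delta)$-agnostic query learner for $\mathcal F$ under $Q$ with $q_{\mathcal L}$ queries and time $t_{\mathcal L}$;*
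- *$Q$ can be sampled in time $t_Q$.*

*Let*

$$n:=\max\left\{s_{\mathcal T},\ \left\lceil 4\ln(4/\delta)/\varepsilon^2\right\rceil\right\}.\tag{1}$$

*Then $\mathcal F$ has an $(8\varepsilon,5\delta)$-testable query learner with respect to $Q$ that uses $n$ samples, $q_{\mathcal L}+2n$ queries, and time $\operatorname{poly}(n\,t_Q)+\operatorname{poly}(t_{\mathcal T})+\operatorname{poly}(t_{\mathcal L})$. It is proper whenever $\mathcal L$ is.*

As in [BDF26], the plan is to learn under $Q$ and then certify that errors under $P$ and $Q$ are close. Running $\mathcal T$ on $P$ alone does not certify this.

**Example 1.4.** Let $Q$ be uniform on $\{\pm1\}^2$ and let $P$ be uniform on $\{(1,1),(-1,-1)\}$. Take $\mathcal F=\{x_1,-x_1\}$ and $f(x)=x_2$. Then $\operatorname{dist}_{\mathcal F}(P,Q)=0$, and $-x_1$ is optimal for $Q_f$. Under $P_f$, however, it has error $1$ while the optimum is $0$.

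The difficulty is to make a tester for unlabeled points detect correlations with the labels.

**The earlier proof.** In [BDF26, Lemma 4.7], the tester is run on mixtures of $P$ conditioned on one label and $Q$ conditioned on the other. Simulating these mixtures takes four pools of samples, and tail bounds to show that no pool runs out. The algorithm switches to a different test when one label is rare. Its soundness proof splits first over the two kinds of misclassification and then over the bias of the labels.

**The new proof.** Draw an input example $(x,y)$ and a reference example $(x',y')$. For a fixed sign $b$, give the tester $x$ if both labels equal $b$, and give it $x'$ otherwise. If the two examples have the same law, the point handed over has law $Q$ by symmetry. In general, the values of $g$ on the points for $b=+1$ and $b=-1$ differ by

$$\tfrac12(y+y')\big(g(x)-g(x')\big).$$

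Expanding this product gives the difference of correlations that we want to control, plus two terms that factor by independence.

Every pair produces a sample, so there are no pools. We never condition on a label, so rare labels need no separate treatment. The price is a third run of $\mathcal T$, on the same samples, where [BDF26] use two. Composing their lemmas gives parameters $(21\varepsilon,8\delta)$, compared with $(8\varepsilon,5\delta)$ here.

### 1.2 Rademacher bounds for sample complexity

The Rademacher complexity of $\mathcal F$ under $Q$ is

$$\mathcal R_m(\mathcal F,Q):=\mathbf E\sup_{g\in\mathcal F}\Big|\frac1m\sum_{i=1}^m\sigma_i g(x_i)\Big|,$$

where the $x_i\sim Q$ and the uniform signs $\sigma_i$ are all independent.

**Theorem 1.5 (Cf. [BDF26, Theorems 1.3 and 1.4]).** *Consider identity testing to $Q$ against $\mathcal F$.*

1. *If $\mathcal R_m(\mathcal F,Q)\le\varepsilon/8$, there is an $(\varepsilon,\delta)$-tester with $m+O(\log(1/\delta)/\varepsilon^2)$ samples.*
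2. *If $\mathcal R_m(\mathcal F,Q)>4\varepsilon$ and $m\ge100/\varepsilon^2$, every $(3\varepsilon/2,1/3)$-tester needs at least $\sqrt{m/6}$ samples.*

Part 2 applies in particular to testers with distance parameter $\varepsilon$ and success probability $0.99$, the case proved in [BDF26]. Their upper bound passes through a testable distribution learner that estimates the Rademacher complexity of the input. We omit that step, because uniform convergence is needed only when $P=Q$.

### 1.3 PAC verification

We use the version of PAC verification [GRSY21] adopted in [BDF26]. The honest prover has an explicit description of the input $\mathcal D$, and only the verifier's samples from $\mathcal D$ are counted.

**Definition 1.6 (Verification).** In an *$(\varepsilon,\delta)$-verification protocol* for $\mathcal F$, each of the following holds with probability at least $1-\delta$:

- **(Completeness)** With the honest prover, the verifier returns an $\varepsilon$-optimal $h\in\mathcal F$.
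- **(Soundness)** With any prover, the verifier rejects or returns an $\varepsilon$-optimal $h\in\mathcal F$.

A *distribution-free* protocol satisfies both conditions for all $\mathcal D$. A protocol that is *testable with respect to $Q$* satisfies soundness for all $\mathcal D$, and completeness for those with marginal $Q$.

**Theorem 1.7 (Cf. [BDF26, Theorems 1.9, 4.2, and 1.11]).**

1. *An $(\varepsilon,\delta)$-identity tester $\mathcal T$ to $Q$ against $\mathcal F$ gives an $(8\varepsilon,4\delta)$-testable verification protocol with $n$ samples, for $n$ as in (1). If $\mathcal T$ works for every explicitly given $Q$, the protocol can be made distribution-free.*
2. *An $(\varepsilon,\delta)$-testable verification protocol or sample-based testable learner with respect to $Q$ that uses $s$ samples gives a $(3\varepsilon,2\delta)$-identity tester to $Q$ against $\mathcal F$ with $s+O(\log(1/\delta)/\varepsilon^2)$ samples.*
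3. *Suppose $\mathcal R_m(\mathcal F,Q)>4\varepsilon$ and $m\ge C/\varepsilon^4$ for a large absolute constant $C$. Then $(\varepsilon,1/6)$-testable verification with respect to $Q$ needs $\Omega(\sqrt m)$ samples.*

Parts 1 and 2 together make testable verification equivalent to identity testing against $\mathcal F$ itself. In [BDF26], the converse for verification is stated for a lifted class over $\mathcal X\times\{0,1\}$.

### 1.4 Discussion

**Sources of the ideas.** From [BDF26] we take the outline of the learner and the idea of testing label-dependent mixtures of $P$ and $Q$. The transfer of error bounds between marginals is the discrepancy argument of domain adaptation [MMR09, CKK+24]. Our contribution is the pairing rule and the identity in Lemma 3.1. Exchanging identically distributed samples is a classical device, familiar from permutation tests and symmetrization. The identity is a relative of the two-copy formula $2\operatorname{Cov}(A,B)=\mathbf E[(A-A')(B-B')]$.

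Sections 4 and 5.2 streamline known arguments. Thresholding an empirical distance is a standard two-sample test [GBR+12, WGX20]. Lemma 4.1 is a form of the symmetrization inequalities [VW96, Section 2.3]. The half-size hard instance and the birthday argument are from [BDF26] and parallel [GKK23]. The mixture and the simulated prover in Section 5.2 are also from [BDF26], as is the use of a prover that sends the whole distribution. Their verification results build on [CG18, MS23].

**Later work.** Chen, Ferreira Pinto Jr., Harms, and Servedio [CFHS26, Section 5.1] use the same passage from unlabeled tests to error rates in distribution-robust property testing. Stavropoulos [Sta26] combines identity testers with agnostic learners to learn under distribution shift. We have not examined the proofs of the reductions in those two papers. Our comparison is with [BDF26], which contains the only earlier proof of Theorem 1.3 known to us.

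**Organization.** Section 2 states our conventions and the one inequality we cite. Section 3 contains the whole proof of the main theorem. Sections 4 and 5 prove Theorems 1.5 and 1.7.

## 2 Preliminaries

Throughout, $\varepsilon,\delta\in(0,1)$, and all functions and suprema are assumed measurable. A hypothesis produced in time $t$ can be evaluated in time $\operatorname{poly}(t)$. Following [BDF26], we take $\mathcal F$ to be closed under negation, although only Section 5.2 uses this. We write $\mathbf 1$ for the constant function $+1$. Error and correlation are related by

$$\operatorname{err}(g,\mathcal D)=\tfrac12\big(1-\mathbf E_{\mathcal D}[y\,g(x)]\big).\tag{2}$$

**Fact 2.1 (Bounded differences [McD89]).** *Let $Z$ be a function of $N$ independent random variables, such that changing any one of them changes $Z$ by at most $c$. For $t>0$, each of $\Pr[Z\ge\mathbf EZ+t]$ and $\Pr[Z\le\mathbf EZ-t]$ is at most $\exp(-2t^2/(Nc^2))$.*

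Section 3 uses this only for sums, where it is Hoeffding's inequality.

## 3 Testable Query Learning via Swapping

Let $\mathcal D$ and $\mathcal D'$ be distributions over $\mathcal X\times\{\pm1\}$ with marginals $P$ and $Q$, respectively. For any $g:\mathcal X\to\{\pm1\}$, write

$$\operatorname{gap}(g):=\big|\operatorname{err}(g,\mathcal D)-\operatorname{err}(g,\mathcal D')\big|.$$

### 3.1 The swap identity

Draw $(x,y)\sim\mathcal D$ and $(x',y')\sim\mathcal D'$ independently. For each sign $b$, let $R_b$ be the law of

$$z_b:=\begin{cases}x&\text{if }y=y'=b,\\ x'&\text{otherwise.}\end{cases}\tag{3}$$

**Lemma 3.1.** *If $\mathcal D=\mathcal D'$, then $R_+=R_-=Q$. In general, every $g\in\mathcal F$ satisfies*

$$\operatorname{gap}(g)\le 2\operatorname{dist}_{\mathcal F}(R_+,R_-)+\operatorname{dist}_{\mathcal F}(P,Q)+\operatorname{gap}(\mathbf 1).$$

*Proof.* If $\mathcal D=\mathcal D'$, exchanging the two examples shows that

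$$\Pr[x\in A,\ y=y'=b]=\Pr[x'\in A,\ y=y'=b]$$

for every set $A$. Hence $z_b$ has the same law as $x'$, which is $Q$.

For the inequality, we have pointwise

$$2\big(g(z_+)-g(z_-)\big)=(y+y')\big(g(x)-g(x')\big).$$

Indeed, $(z_+,z_-)$ equals $(x,x')$, $(x',x')$, or $(x',x)$ according as $y+y'$ equals $2$, $0$, or $-2$. Take expectations, factor the two cross terms by independence, and rearrange:

$$\mathbf E[y\,g(x)]-\mathbf E[y'g(x')]=2\big(\mathbf E_{R_+}[g]-\mathbf E_{R_-}[g]\big)+\big(\mathbf E[y]\,\mathbf E_Q[g]-\mathbf E[y']\,\mathbf E_P[g]\big).$$

All four factors in the last bracket lie in $[-1,1]$. Its absolute value is therefore at most $|\mathbf E_P[g]-\mathbf E_Q[g]|+|\mathbf E[y]-\mathbf E[y']|$. Dividing by $2$ and applying (2) gives the claim. ∎

In Example 1.4, $\mathbf E_{R_\pm}[x_1]=\pm\frac14$, and both sides of the inequality equal $\frac12$.

### 3.2 Comparing two labeled distributions

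The tester $\mathcal T$ controls the first two terms in Lemma 3.1. We estimate the third term directly, together with the gap of one given hypothesis $h$, which need not lie in $\mathcal F$.

**Algorithm** $\mathrm{Compare}(h)$:

1. Draw $n$ independent pairs $(x,y)\sim\mathcal D$, $(x',y')\sim\mathcal D'$, with $n$ as in (1). Compute $z_+$ and $z_-$ for each pair by (3).
2. Run $\mathcal T$ on the points $x$, on the points $z_+$, and on the points $z_-$. If any run rejects, **reject**.
3. For $u\in\{\mathbf 1,h\}$, let $e_u$ be the empirical error of $u$ on the examples from $\mathcal D$ minus its empirical error on those from $\mathcal D'$. If $|e_u|>\varepsilon/2$ for either $u$, **reject**. Otherwise, **accept**.

**Lemma 3.2.** *Fix $\mathcal D$, $\mathcal D'$, and $h$. With probability at least $1-4\delta$:*

- ***(Completeness)*** *If $\mathcal D=\mathcal D'$, then $\mathrm{Compare}(h)$ accepts.*
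- ***(Soundness)*** *If $\mathrm{Compare}(h)$ accepts and $h$ is $\varepsilon$-optimal for $\mathcal D'$, then $h$ is $8\varepsilon$-optimal for $\mathcal D$.*

*Proof.* The three runs of $\mathcal T$ receive i.i.d. samples from $P$, $R_+$, and $R_-$, respectively, so each fails with probability at most $\delta$. By Fact 2.1 with $N=2n$ and $c=1/n$, each $e_u$ is within $\varepsilon/2$ of its mean except with probability $2e^{-n\varepsilon^2/4}\le\delta/2$. By a union bound, which needs no independence between the runs, none of these failures occurs with probability at least $1-4\delta$. Assume that none occurs.

**Completeness.** If $\mathcal D=\mathcal D'$, then $P=R_+=R_-=Q$ and both $e_u$ have mean zero. Every check passes.

**Soundness.** If every check passes, then $P$, $R_+$, and $R_-$ are all within fooling distance $\varepsilon$ of $Q$. Also, $\operatorname{gap}(\mathbf 1)$ and $\operatorname{gap}(h)$ are at most $\varepsilon$. Lemma 3.1 gives $\operatorname{gap}(g)\le4\varepsilon+\varepsilon+\varepsilon=6\varepsilon$ for every $g\in\mathcal F$. Hence

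$$\operatorname{err}(h,\mathcal D)\le\operatorname{err}(h,\mathcal D')+\varepsilon\le\operatorname{opt}(\mathcal F,\mathcal D')+2\varepsilon\le\operatorname{opt}(\mathcal F,\mathcal D)+8\varepsilon.\qquad∎$$

### 3.3 Identity testing implies testable query learning

*Proof of Theorem 1.3.* Run $\mathcal L$ on $f$ to obtain $h$. Then run $\mathrm{Compare}(h)$ on fresh samples with $\mathcal D=P_f$ and $\mathcal D'=Q_f$, querying $f$ for the labels. Return $h$ if it accepts, and reject otherwise.

The hypothesis $h$ is $\varepsilon$-optimal for $Q_f$ except with probability $\delta$, and $P=Q$ implies $\mathcal D=\mathcal D'$. Lemma 3.2 therefore gives completeness and soundness with parameters $(8\varepsilon,5\delta)$.

The learner draws $n$ points from each of $P$ and $Q$, and evaluates $f$ and $h$ on them. It runs $\mathcal L$ once and $\mathcal T$ three times. This gives the stated sample, query, and time bounds. The only hypothesis it can return is the output of $\mathcal L$, so properness is preserved. ∎

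## 4 Sample Complexity via Empirical Distributions

Write $\widehat P_k$ and $\widehat Q_k$ for the empirical distributions of $k$ independent samples from $P$ and from $Q$. Set

$$d_k:=\mathbf E\operatorname{dist}_{\mathcal F}(\widehat Q_k,Q),\qquad \mathcal R_m:=\mathcal R_m(\mathcal F,Q).$$

When $d_k$ is small, comparing empirical distributions is a good test. When it is large, $\widehat Q_k$ is itself a hard instance.

**Lemma 4.1.** *For $k\ge m$, we have $d_k\le\mathcal R_m$. For $m\ge2$ and $k=\lfloor m/2\rfloor$, we have $\mathcal R_m\le2d_k+5/\sqrt m$.*

*Proof.* For $k\ge m$, the distribution $\widehat Q_k$ is the average of the empirical distributions of its $m$-element subsamples. By convexity, $d_k\le d_m$. Now take a second independent sample $x'_1,\dots,x'_m$. Jensen's inequality and the symmetry between $x_i$ and $x'_i$ give

$$d_m\le\frac1{2m}\mathbf E\sup_g\Big|\sum_i\big(g(x_i)-g(x'_i)\big)\Big|=\frac1{2m}\mathbf E\sup_g\Big|\sum_i\sigma_i\big(g(x_i)-g(x'_i)\big)\Big|\le\mathcal R_m.$$

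For the second claim, put $\bar g:=g-\mathbf E_Q[g]$ and $a_j:=\mathbf E\sup_g|\sum_{i\le j}\bar g(x_i)|$. Then $a_k=2kd_k$, and $|a_j-a_k|\le2|j-k|$ because $|\bar g|\le2$. Decompose

$$\sum_{i=1}^m\sigma_i g(x_i)=\sum_{i:\sigma_i=1}\bar g(x_i)-\sum_{i:\sigma_i=-1}\bar g(x_i)+\mathbf E_Q[g]\sum_{i=1}^m\sigma_i.$$

The number of terms in each of the first two sums on the right is distributed as $J\sim\operatorname{Bin}(m,1/2)$. By Cauchy–Schwarz, $\mathbf E|\sum_i\sigma_i|\le\sqrt m$ and $\mathbf E|J-k|\le(\sqrt m+1)/2\le\sqrt m$. Therefore

$$m\mathcal R_m\le2\,\mathbf E[a_J]+\sqrt m\le2a_k+5\sqrt m\le2md_k+5\sqrt m.\qquad∎$$

*Proof of Theorem 1.5.*

**Upper bound.** Take $k=\max\{m,\lceil16\ln(1/\delta)/\varepsilon^2\rceil\}$, and accept exactly when $Z:=\operatorname{dist}_{\mathcal F}(\widehat P_k,\widehat Q_k)$ is at most $\varepsilon/2$.

If $P=Q$, then $\mathbf EZ\le2d_k\le\varepsilon/4$. If $\operatorname{dist}_{\mathcal F}(P,Q)>\varepsilon$, then $\mathbf EZ>\varepsilon$ by Jensen's inequality. Changing one of the $2k$ samples changes $Z$ by at most $1/k$. In either case, Fact 2.1 bounds the failure probability by $e^{-k\varepsilon^2/16}\le\delta$.

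**Lower bound.** Take $k=\lfloor m/2\rfloor\ge m/3$. Lemma 4.1 gives $d_k>2\varepsilon-5/(2\sqrt m)\ge7\varepsilon/4$. By Fact 2.1,

$$\Pr\big[\operatorname{dist}_{\mathcal F}(\widehat Q_k,Q)\le3\varepsilon/2\big]\le e^{-k\varepsilon^2/8}\le e^{-100/24}<\tfrac1{10}.$$

A $(3\varepsilon/2,1/3)$-tester thus rejects the random input $\widehat Q_k$ with probability at least $\frac9{10}\cdot\frac23=\frac35$.

Suppose the tester draws $s$ samples. These are $x_{i_1},\dots,x_{i_s}$ for independent uniform indices in $[k]$, and some index repeats with probability at most $s^2/(2k)$. Conditioned on distinct indices, and averaged over $x_1,\dots,x_k$, the samples have law $Q^s$. The tester then rejects with probability at most $\frac13$. Hence $\frac35\le\frac13+\frac{s^2}{2k}$, so $s^2\ge8k/15\ge m/6$. ∎

The upper bound accesses $Q$ only through samples, and it uses the Rademacher assumption only when $P=Q$. It therefore also proves the equivalence-testing bound of [BDF26, Theorem 3.3].

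## 5 Applications to PAC Verification

### 5.1 From testers to protocols

*Proof of Theorem 1.7, part 1.* The prover sends a distribution $\mathcal D'$, and the honest prover sends $\mathcal D'=\mathcal D$. In the testable setting, the verifier rejects unless $\mathcal D'$ has marginal $Q$. In the distribution-free setting, it defines $Q$ to be the marginal of $\mathcal D'$.

From the description of $\mathcal D'$, the verifier picks $h\in\mathcal F$ that is $\varepsilon$-optimal for $\mathcal D'$. It returns $h$ if $\mathrm{Compare}(h)$ accepts, and rejects otherwise. Both $\mathcal D'$ and $h$ are fixed before any samples are drawn, so Lemma 3.2 gives completeness and soundness. ∎

### 5.2 From protocols and learners to testers

Let $\mathcal U:=Q\times\operatorname{Unif}(\{\pm1\})$.

**Lemma 5.1.** *Under the assumption of Theorem 1.7, part 2, there is a test with $s+\lceil8\ln(1/\delta)/\varepsilon^2\rceil$ samples from $\mathcal D$ that, with probability at least $1-2\delta$, accepts if $\mathcal D=\mathcal U$ and rejects if $\operatorname{opt}(\mathcal F,\mathcal D)<\frac12-\frac{3\varepsilon}2$.*

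*Proof.* Run the learner or verifier on $\mathcal D$. In the case of a verifier, simulate the honest prover as though the input were $\mathcal U$. Accept exactly when a hypothesis is returned and its empirical error on the remaining samples is at least $\frac12-\frac\varepsilon4$.

**Completeness.** If $\mathcal D=\mathcal U$, a hypothesis is returned except with probability $\delta$, and every hypothesis has error $\frac12$.

**Soundness.** If $\operatorname{opt}(\mathcal F,\mathcal D)<\frac12-\frac{3\varepsilon}2$, then except with probability $\delta$, any returned hypothesis has error below $\frac12-\frac\varepsilon2$.

In both cases, Fact 2.1 shows that the empirical check fails with probability at most $\delta$. ∎

*Proof of Theorem 1.7, part 2.* Let $\mathcal D$ choose $y$ uniformly, and then draw $x\sim P$ if $y=1$ and $x\sim Q$ if $y=-1$. If $P=Q$, then $\mathcal D=\mathcal U$. In general, (2) and closure under negation give

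$$\operatorname{opt}(\mathcal F,\mathcal D)=\tfrac12-\tfrac12\operatorname{dist}_{\mathcal F}(P,Q).$$

Now apply Lemma 5.1. ∎

When we start from a learner, this tester only runs it once, samples from $Q$, and estimates one error rate. The reduction is then also computationally efficient.

*Proof of Theorem 1.7, part 3.* Let $\widetilde{\mathcal F}:=\{(x,y)\mapsto y\,g(x):g\in\mathcal F\}$. Under $\mathcal U$, the products $\sigma_i y_i$ are uniform signs independent of the $x_i$, so $\mathcal R_m(\widetilde{\mathcal F},\mathcal U)=\mathcal R_m(\mathcal F,Q)>4\varepsilon$. By (2) and closure under negation,

$$\operatorname{dist}_{\widetilde{\mathcal F}}(\mathcal D,\mathcal U)=\tfrac12-\operatorname{opt}(\mathcal F,\mathcal D).$$

Lemma 5.1 with $\delta=1/6$ therefore turns a verifier with $s$ samples into a $(3\varepsilon/2,1/3)$-identity tester to $\mathcal U$ against $\widetilde{\mathcal F}$. Theorem 1.5 gives $s+O(1/\varepsilon^2)\ge\sqrt{m/6}$. For $m\ge C/\varepsilon^4$ with $C$ large enough, this implies $s=\Omega(\sqrt m)$. ∎
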